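\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Def]{Remark}
\newtheorem{Example}[Def]{Example}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\Jtest}{\J^{\mathrm{test}}}
\newcommand{\Jvary}{\J^{\mathrm{vary}}}
\newcommand{\Jup}{\overline{\J}}
\newcommand{\Jdown}{\underline{\J}}
\renewcommand{\u}{\mathfrak{u}}
\renewcommand{\v}{\mathfrak{v}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\tmax}{{t_{\max}}}
\newcommand{\tup}{{\overline{t}}}
\newcommand{\tdown}{{\underline{t}}}
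\DeclareMathOperator{\supp}{supp}

\title[Linearized Fields by a Single Weight]{Existence of Linearized Fields for Causal Variational Principles: A Proof by a Single Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Dappiaggi and Finster that the Cauchy problem for the linearized field equations of a causal variational principle is weakly solvable in lens-shaped regions. The surface layer energy is linear in the cutoff function. Therefore, one time average of the hyperbolicity condition shows that the linearized field operator, multiplied by an explicit scalar weight, is coercive on the test jets. Existence, the bound for the solution and the uniqueness statements follow. The same weight handles the alternative hyperbolicity condition. For global foliations, the method gives retarded solutions without a shielding condition.
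\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In a causal variational principle, space-time is the support of a measure~$\rho$ which is critical for a nonlocal action. Small perturbations of~$\rho$ are described by jets~$\v$, and their dynamics is governed by an integral equation~$\Delta \v = \w$ (for the background see the textbook~\cite{intro}). Dappiaggi and Finster~\cite{DF} discovered that this equation can be treated like a hyperbolic system. Their main existence theorem~\cite[Theorem~3.15]{DF}, on which their global solutions and Green's operators are built, concerns a {\em lens-shaped region}~$L$. This is a compact set swept out by cutoff functions~$(\eta_t)_{t \in [t_0,\tmax]}$ which satisfy one of two hyperbolicity conditions. The theorem provides for every~$\w \in L^2(L)$ a jet~$\v \in L^2(L)$ with~$\|\v\|_{L^2(L)} \leq \Gamma\, \|\w\|_{L^2(L)}$ and
\[ \la \Delta \u, \v \ra_{L^2(L)} = \la \u, \w \ra_{L^2(L)} \]
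for all test jets~$\u$ which vanish in the future. Our aim is to give a simpler proof of this theorem and of the uniqueness results which accompany it.

The proof in~\cite{DF} passes through three stages for each hyperbolicity condition. An energy, given by a double integral, is differentiated in time by an analysis of difference quotients (Lemmas~3.2 and~3.6 there). The outcome is turned into a differential inequality for the square root of the energy (Lemmas~3.4 and~3.8). This inequality is integrated by a Gr\"onwall argument, in the first case twice (Propositions~3.5 and~3.9). The solution is then found in an auxiliary completion of the test space. The later treatments of the Cauchy problem known to us either follow this route (see~\cite[Section~3]{DFO}, \cite[Chapter~14]{intro} and, for a related equation, \cite[Section~6]{FKO}) or quote the result (see~\cite[Section~2.5]{FK}).

Our starting point is that the surface layer energy, although defined by an expression quadratic in~$\eta_t$, is a {\em linear} functional of~$\eta_t$. Hence a time average of energies is the same as an integral over space-time against one function. Averaging with an exponential leads to the weight
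\[ \varphi = \int_{t_0}^{\tmax} e^{\lambda (t-t_0)}\, (\eta_\tmax - \eta_t)\: dt \:. \]
For the right value of~$\lambda$ all error terms cancel, and the averaged hyperbolicity condition becomes the coercivity inequality
\begin{equation} \label{introineq}
\|\u\|_{L^2(L)}^2 \leq -2C^2 \int_L \varphi\: \la \u, \Delta \u \ra\: d\rho \:.
\end{equation}
This single step replaces the three stages above. The energy is never differentiated, and no differential or integral inequality has to be solved. For the alternative hyperbolicity condition, an inequality with the same weight follows from one integration by parts in time. In both cases the solution comes from the Fr\'echet-Riesz theorem in a closed subspace of~$L^2(L)$.

The ingredients have their own history. Passing from an a priori estimate to a weak solution by duality is Friedrichs' method~\cite{F54}, which is also the method of~\cite{DF}. Making an evolution operator positive by an exponential weight, that is, building Gr\"onwall's integrating factor into a multiplier, is classical for differential equations (see~\cite{F58, Lions}). Antisymmetry is used to convert surface layer integrals into volume integrals in~\cite{noether, osi} and in~\cite[Lemma~3.13]{DF}, and our formula~\eqref{qid} is the integrand of the energy identity~\cite[Lemma~3.2]{DF}. What we add is that these facts combine to~\eqref{introineq}. Apart from the definitions, nothing from~\cite{DF} is used in the proofs.

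Two details of the statement in~\cite{DF} need care. The printed constants lack a factor~$C$ which the proofs given there produce. Moreover, the alternative hyperbolicity condition must be imposed in the time direction in which the existence proof uses it. Section~\ref{secdiscuss} explains why neither point can be avoided.

Section~\ref{secprelim} collects the definitions. The weighted inequality is derived in Section~\ref{secweight}, and the main theorem (Theorem~\ref{thmmain}) is deduced in Section~\ref{secexist}. Section~\ref{secglobal} contains an application to global foliations, and Section~\ref{secdiscuss} compares our statements with those of~\cite{DF}.

\section{Preliminaries} \label{secprelim}
\subsection{Jets and the Linearized Field Equations}
The setting is that of~\cite[Sections~2 and~3]{DF}, of which we record what enters the proofs. Let~$\F$ be a smooth manifold and~$\L : \F \times \F \rightarrow \R^+_0$ a symmetric function. Let~$\rho$ be a locally finite Borel measure which is critical for the action~$\iint \L \,d\rho\, d\rho$, with Lagrange parameter~$\s>0$ for the volume constraint. Space-time is the set~$M := \supp \rho$.

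A {\em jet}~$\u=(a,u)$ consists of a smooth function~$a$ on~$M$ and a smooth vector field~$u$ along~$M$. It acts by~$\nabla_\u = a + D_u$. We write~$\nabla_{1,\u}$ and~$\nabla_{2,\u}$ for the action on the two arguments of~$\L$. These derivatives commute and do not act on other jets. One fixes a space~$\Jtest$ of test jets which is {\em surface layer regular}~\cite[Definition~2.2]{DF}. Of this assumption we need the following. For test jets~$\u=(a,u)$ and~$\v=(b,v)$, the function~$\nabla_{1,\u} (\nabla_{1,\v}+\nabla_{2,\v}) \L(x,y)$ exists, its $L^1$-norm in~$y$ is locally bounded in~$x$, and the linearized field operator~$\Delta$ and its quadratic correction~$\Delta_2$ are given by
\begin{align}
\la \u, \Delta \v \ra(x) &= \int_M \nabla_{1,\u} \big(\nabla_{1,\v}+\nabla_{2,\v} \big) \L(x,y)\: d\rho(y) - \s\, a(x)\, b(x) \label{Delta} \\
2\,\Delta_2[\u,\u](x) &= \int_M \big(\nabla_{1,\u}+\nabla_{2,\u} \big)^2 \L(x,y)\: d\rho(y) - \s\, a(x)^2 \:. \label{Delta2}
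\end{align}
A Riemannian metric~$g$ gives the pointwise scalar product~$\la \u, \v \ra_x = ab + g_x(u,v)$ with norm~$\|.\|_x$. By means of this scalar product, $\Delta \v$ is regarded as a jet. As in~\cite{DF}, it is understood that test jets and their images under~$\Delta$ are locally square integrable. Finally, $\Jvary \subset \Jtest$ is an arbitrary subspace. A subscript zero indicates compact support, and~$\J_U$ consists of the restrictions of the jets in~$\Jvary_0$ to an open set~$U \subset M$.

\subsection{Lens-Shaped Regions}
\begin{Def} \label{deffol}
Let~$I=[t_0,\tmax]$ with~$t_0<\tmax$. A {\bf local foliation} inside~$U$ is a smooth function~$\eta : I \times U \rightarrow [0,1]$, $(t,x) \mapsto \eta_t(x)$, such that for every~$t \in I$:
\begin{itemize}
\item[\rm{(i)}] $\theta_t := \partial_t \eta_t$ is non-negative and has compact support in~$U$.
\item[\rm{(ii)}] If~$x \in \supp \theta_t$ and~$y \in M \setminus U$, then~$\L(x,y)$ vanishes together with its derivatives of order one and two in the direction of~$\Jtest_0$.
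\end{itemize}
\end{Def}
We set~$L := \bigcup_{t \in I} \supp \theta_t$ and~$\eta_{[t,t']} := \eta_{t'}-\eta_t$. For~$t \leq t'$, this function is non-negative and vanishes outside~$L$. The Hilbert space~$L^2(L)$ has the scalar product
\[ \la \u, \v \ra_{L^2(L)} := \int_L \la \u, \v \ra_x\: \eta_I\: d\rho \:. \]
By~(ii), for~$x \in L$ the integrals in~\eqref{Delta} and~\eqref{Delta2} may be taken over~$U$.

The hyperbolicity conditions involve two energies. The first is the {\em surface layer energy}~$(\u,\u)^t := I_2^t(\u,\u)$, where
\[ I_2^t(\u,\v) := \int_U \! d\rho(x) \int_U \! d\rho(y)\: \eta_t(x) \big(1-\eta_t(y)\big) \big(\nabla_{1,\u}-\nabla_{2,\u} \big) \big(\nabla_{1,\v}+\nabla_{2,\v} \big) \L(x,y) \:. \]
The second comes from second variations. For bounded functions~$\xi$ and~$\zeta$ on~$U$ we put
\begin{equation} \label{Bdef}
\begin{split}
B_\u(\xi,\zeta) &:= \int_U \! d\rho(x) \int_U \! d\rho(y)\: \xi(x) \Big( \zeta(x)\, \nabla_{1,\u}^2 + \zeta(y)\, \nabla_{1,\u} \nabla_{2,\u} \Big) \L(x,y) \\
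&\qquad - \s \int_U \xi\, \zeta\, a^2\: d\rho \:.
\end{split}
\end{equation}
If~$\xi$ vanishes outside~$L$, this is the quantity~$\la \xi \u, \Delta(\zeta \u) \ra_M$ of~\cite{DF}. Its use presupposes that both kernels in~\eqref{Bdef} are integrable on~$U \times U$. We regard this as part of condition~(H2) below.

\begin{Def} \label{deflens}
The set~$L$ is a {\bf lens-shaped region} if it is compact and if, for some~$C>0$, one of the following {\bf hyperbolicity conditions} holds.
\begin{itemize}
\item[\rm{(H1)}] For all~$t \in I$ and~$\u \in \J_U$,
\begin{equation} \label{H1}
(\u,\u)^t \geq \frac{1}{C^2} \int_U \theta_t\: h_\u\: d\rho \qquad \text{with} \qquad h_\u := \|\u\|_x^2 + \big| \Delta_2[\u,\u] \big| \:.
\end{equation}
\item[\rm{(H2)}] There is~$\tup \in I$ such that for all~$t \in [t_0,\tup]$ and~$\u \in \J_U$, the function~$\xi_t := \eta_{[t,\tmax]}$ satisfies
\begin{align}
B_\u(\xi_t,\xi_t) &\geq \frac{1}{C^2} \int_U \xi_t\: \|\u\|_x^2\: d\rho \label{H2a} \\
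\big| B_\u(\xi_t,\theta_t) \big| &\leq C \Big( B_\u(\xi_t,\xi_t) + \big| B_\u(\xi_t,1-\xi_t) \big| \Big) \:. \label{H2b}
\end{align}
\end{itemize}
\end{Def}
By~(H2$'$) we mean the mirror image of~(H2), in which~$\xi_t := \eta_{[t_0,t]}$ and~$t$ runs through an interval~$[\tdown,\tmax] \subset I$. Conditions~(H1) and~(H2$'$) are Definitions~3.3 and~3.7 of~\cite{DF}. The existence proof in~\cite[Section~3.7]{DF} interchanges the two ends of~$I$ and thus works with~(H2); see also Example~\ref{exdirection}. In case~(H1) we set~$\tdown := t_0$ and~$\tup := \tmax$.

\subsection{The Cauchy Problem}
The jets which vanish in the future and in the past form the spaces
\begin{align*}
\Jup &:= \big\{ \u \in \J_U \:\big|\: (1-\eta_\tup)\, \u = 0 \text{ and } I_2^{\tmax}(\u,\v) = 0 \text{ for all } \v \in \J_U \big\} \\
\Jdown &:= \big\{ \u \in \J_U \:\big|\: \eta_\tdown\: \u = 0 \text{ and } I_2^{t_0}(\u,\v) = 0 \text{ for all } \v \in \J_U \big\} \:.
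\end{align*}
A {\em strong solution} with initial data~$\v_0 \in \J_U$ is a jet~$\v \in \J_U$ with~$\Delta \v=\w$ in~$L$ and~$\v-\v_0 \in \Jdown$. Subtracting~$\v_0$ reduces the problem to zero initial data. For such data, a {\em weak solution} is a jet~$\v \in L^2(L)$ with
\begin{equation} \label{weak}
\la \Delta \u, \v \ra_{L^2(L)} = \la \u, \w \ra_{L^2(L)} \qquad \text{for all~$\u \in \Jup$}\:.
\end{equation}

\section{A Weighted Inequality} \label{secweight}
Let~$L$ be a lens-shaped region. For a parameter~$\lambda>0$ we introduce the {\em weight}
\begin{equation} \label{phidef}
\varphi := \int_{t_0}^{\tup} e^{\lambda (t-t_0)}\: \eta_{[t,\tmax]}\: dt \:.
\end{equation}
With~$\tau := \tup-t_0$, the inequality~$0 \leq \eta_{[t,\tmax]} \leq \eta_I$ gives
\begin{equation} \label{phibound}
0 \leq \varphi \leq \frac{e^{\lambda \tau}-1}{\lambda}\; \eta_I \:.
\end{equation}

\subsection{Averaging the Surface Layer Energy}
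We set~$\kappa := \max(2,\s)$.

\begin{Lemma} {\bf (linearity in the cutoff)} \label{lemmalin}
For every~$\u \in \J_U$ there is a function~$q \in L^1(U,d\rho)$ with integral zero such that
\[ (\u,\u)^t = \int_U \eta_t\: q\: d\rho \quad \text{for all~$t$} \qquad \text{and} \qquad \big| q - 2\, \la \u, \Delta \u \ra \big| \leq \kappa\, h_\u \quad \text{a.e.\ on~$L$}\:. \]
\end{Lemma}
\begin{proof}
The kernel~$k(x,y) := \nabla_{1,\u}(\nabla_{1,\u}+\nabla_{2,\u}) \L(x,y)$ is integrable on~$U \times U$, because~$\u$ is the restriction of a compactly supported jet. Since~$\L$ is symmetric, $k(y,x) = \nabla_{2,\u}(\nabla_{1,\u}+\nabla_{2,\u}) \L(x,y)$. We set
\[ q(x) := \int_U \big( k(x,y) - k(y,x) \big)\: d\rho(y) \:. \]
The energy~$(\u,\u)^t$ is the integral of the antisymmetric kernel~$k(x,y)-k(y,x)$ against~$\eta_t(x) - \eta_t(x)\,\eta_t(y)$. Against the symmetric functions~$\eta_t(x)\,\eta_t(y)$ and~$1$, this kernel integrates to zero. This proves the formula for the energy and that~$q$ has integral zero. On~$L$, equations~\eqref{Delta} and~\eqref{Delta2} express the $y$-integrals of~$k(x,y)$ and of~$k(x,y)+k(y,x)$. Twice the first minus the second is
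\begin{equation} \label{qid}
q = 2\, \la \u, \Delta \u \ra - 2\, \Delta_2[\u,\u] + \s\, a^2 \:,
\end{equation}
and the inequality follows because~$a^2 \leq \|\u\|_x^2$.
\end{proof}

\begin{Prp} {\bf (coercivity)} \label{prp1}
Assume~{\rm (H1)} and let~$\lambda = \kappa C^2$. Then
\[ \|\u\|_{L^2(L)}^2 \leq -2C^2 \int_L \varphi\: \la \u, \Delta \u \ra\: d\rho \qquad \text{for all~$\u \in \Jup$}\:. \]
\end{Prp}
\begin{proof}
As~$(\u,\u)^{\tmax}=0$, Lemma~\ref{lemmalin} gives~$(\u,\u)^t = -\int_L \eta_{[t,\tmax]}\, q\, d\rho$. Moreover, since~$\theta_t = -\partial_t \eta_{[t,\tmax]}$, integration by parts shows that
\begin{equation} \label{phiid}
\int_I e^{\lambda (t-t_0)}\: \theta_t\: dt = \eta_I + \lambda \varphi \:.
\end{equation}
Hence, integrating~\eqref{H1} against~$e^{\lambda (t-t_0)}\, dt$ and using the inequality of Lemma~\ref{lemmalin},
\[ \frac{1}{C^2} \int_L (\eta_I + \lambda \varphi)\, h_\u\: d\rho \;\leq\; -\int_L \varphi\, q\: d\rho \;\leq\; -2 \int_L \varphi\, \la \u, \Delta \u \ra\: d\rho + \kappa \int_L \varphi\, h_\u\: d\rho \:. \]
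The two integrals of~$\varphi h_\u$ are finite and cancel. It remains to note that~$h_\u \geq \|\u\|_x^2$.
\end{proof}

\subsection{The Alternative Hyperbolicity Condition}
\begin{Prp} \label{prp2}
Assume~{\rm (H2)} and let~$\lambda = 4C$. Then
\[ \|\u\|_{L^2(L)}^2 \leq 2C^3 \int_L \varphi\: \big| \la \u, \Delta \u \ra \big|\: d\rho \qquad \text{for all~$\u \in \Jup$}\:. \]
\end{Prp}
\begin{proof}
With respect to the supremum norm, $B_\u$ is a bounded symmetric bilinear form and~$t \mapsto \xi_t$ is a $C^1$-curve. Thus~$N(t) := B_\u(\xi_t,\xi_t) \geq 0$ has the derivative~$-2 B_\u(\xi_t,\theta_t)$. Since~$B_\u(\xi_t,1) = \int_L \xi_t\, \la \u, \Delta \u \ra\, d\rho$, condition~\eqref{H2b} yields
\begin{equation} \label{Nineq}
-N' - 4C N \leq 2C \int_L \xi_t\: \big| \la \u, \Delta \u \ra \big|\: d\rho \:.
\end{equation}
We integrate over~$[t_0,\tup]$ against~$e^{\lambda (t-t_0)}\, dt$. The left side gives~$N(t_0)$, because~$\xi_\tup\, \u=0$ implies that~$N(\tup)=0$. The right side gives~$2C \int_L \varphi\, |\la \u, \Delta \u \ra|\, d\rho$. Finally, $\|\u\|^2_{L^2(L)} \leq C^2 N(t_0)$ by~\eqref{H2a}.
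\end{proof}

\section{Existence and Uniqueness in Lens-Shaped Regions} \label{secexist}
\subsection{Weak Solutions}
We insert~\eqref{phibound} into Proposition~\ref{prp1} or~\ref{prp2} and apply the Schwarz inequality. The result is
\begin{equation} \label{apriori}
\|\u\|_{L^2(L)} \leq \Gamma\, \|\Delta \u\|_{L^2(L)} \qquad \text{for all~$\u \in \Jup$}\:,
\end{equation}
where
\begin{equation} \label{Gamma}
\Gamma = \frac{2}{\kappa} \big( e^{\kappa C^2 \tau}-1 \big) \quad \text{under (H1)}\:, \qquad \Gamma = \frac{C^2}{2} \big( e^{4C\tau}-1 \big) \quad \text{under (H2)}\:.
\end{equation}
We can now prove the main theorem, which comprises Theorem~3.15, Proposition~3.16 and Corollary~3.17 of~\cite{DF}.

\begin{Thm} {\bf (existence and uniqueness of weak solutions)} \label{thmmain}
Let~$L$ be a lens-shaped region, and let~$X$ be the closure of~$\Delta(\Jup)$ in~$L^2(L)$. For every~$\w \in L^2(L)$, the weak equation~\eqref{weak} has exactly one solution~$\v$ in~$X$. It satisfies
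\[ \|\v\|_{L^2(L)} \leq \Gamma\, \|\w\|_{L^2(L)} \:, \]
where~$\Gamma$ is the constant in~\eqref{Gamma} or any other constant for which~\eqref{apriori} holds. The set of all weak solutions is~$\v + X^\perp$.
\end{Thm}
\begin{proof}
By~\eqref{apriori}, the assignment~$\Delta \u \mapsto \la \u, \w \ra_{L^2(L)}$ is a well-defined linear functional on~$\Delta(\Jup)$ of norm at most~$\Gamma \|\w\|_{L^2(L)}$. It extends by continuity to~$X$, where it is represented by a unique vector~$\v \in X$ of the same norm. This is equation~\eqref{weak}. Another jet solves~\eqref{weak} if and only if its difference from~$\v$ is orthogonal to~$\Delta(\Jup)$.
\end{proof}
In particular, $\v$ depends linearly on~$\w$ and is the weak solution of least norm. It therefore coincides with the distinguished solution of~\cite[Section~3.8]{DF}.

\subsection{Strong Solutions and Solutions in Both Time Directions}
Under~(H1) or~(H2$'$), the estimate~\eqref{apriori} holds for~$\u \in \Jdown$, with~$\tau = \tmax-\tdown$. Indeed, the substitution~$\eta_t \rightarrow 1-\eta_{t_0+\tmax-t}$ turns~(H2$'$) into~(H2). Under~(H1), Lemma~\ref{lemmalin} gives~$(\u,\u)^t = \int_L \eta_{[t_0,t]}\, q\, d\rho$, and we average against~$e^{\lambda(\tmax-t)}\, dt$. With this exponential and~$\varphi := \int_I e^{\lambda(\tmax-t)}\, \eta_{[t_0,t]}\, dt$, both~\eqref{phibound} and~\eqref{phiid} remain true. The proof of Proposition~\ref{prp1} then applies with the signs of~$q$ and~$\la \u, \Delta \u \ra$ reversed. We thus recover Proposition~3.12 and Theorem~3.18 of~\cite{DF}, the latter without the factor~$\sqrt{2}$ in the bound.

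\begin{Corollary} {\bf (uniqueness of strong solutions)}
Under~{\rm (H1)} or~{\rm (H2$'$)}, two strong solutions with the same data agree on~$L$.
\end{Corollary}
\begin{proof}
Their difference~$\u$ lies in~$\Jdown$ and satisfies~$\Delta \u=0$ in~$L$, so that~$\|\u\|_{L^2(L)}=0$. Since~$\u$ is continuous and~$M=\supp \rho$, it vanishes on the open set~$\{\eta_I>0\}$. The closure of this set contains~$L$.
\end{proof}

\begin{Corollary}
Assume~{\rm (H1)}, or both~{\rm (H2)} and~{\rm (H2$'$)}. Given~$t_1 \in I$, let~$L^+$ and~$L^-$ be the regions swept out during~$[t_1,\tmax]$ and~$[t_0,t_1]$, and let~$\Gamma^\pm$ be their constants. Then for every~$\w \in L^2(L,d\rho)$ there are~$\v^\pm \in L^2(L,d\rho)$, vanishing outside~$L^\pm$, with
\begin{align*}
\la \Delta \u, \v^+ \ra_{L^2(L,d\rho)} &= \la \u, (1-\eta_{t_1})\, \w \ra_{L^2(L,d\rho)} && \text{for all~$\u \in \Jup$} \\
\la \Delta \u, \v^- \ra_{L^2(L,d\rho)} &= \la \u, \eta_{t_1} \w \ra_{L^2(L,d\rho)} && \text{for all~$\u \in \Jdown$}\:.
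\end{align*}
The sum~$\hat{\v}=\v^+ + \v^-$ satisfies~$\la \Delta \u, \hat{\v} \ra_{L^2(L,d\rho)} = \la \u, \w \ra_{L^2(L,d\rho)}$ for all~$\u \in \Jup \cap \Jdown$, and
\[ \|\hat{\v}\|_{L^2(L,d\rho)} \leq \max(\Gamma^+,\Gamma^-)\: \|\w\|_{L^2(L,d\rho)} \:. \]
\end{Corollary}
\begin{proof}
Let~$\eta^+ := \eta_{[t_1,\tmax]}$ and~$\eta^- := \eta_{[t_0,t_1]}$. Theorem~\ref{thmmain} and its mirror image, applied on the two subintervals, give solutions~$\v_\pm \in L^2(L,\eta^\pm d\rho)$. (If~$t_1 \geq \tup$ we take~$\v_+=0$ and~$\Gamma^+=0$, and similarly if~$t_1 \leq \tdown$.) The jets~$\v^\pm := \eta^\pm \v_\pm$ satisfy the two equations, because~$\eta^+ \u = (1-\eta_{t_1})\,\u$ on~$\Jup$ and~$\eta^- \u = \eta_{t_1} \u$ on~$\Jdown$. Since~$\eta^+ + \eta^- \leq 1$, convexity gives~$\|\hat{\v}\|_x^2 \leq \eta^+ \|\v_+\|_x^2 + \eta^- \|\v_-\|_x^2$. The bound follows by integration.
\end{proof}

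\section{Global Foliations} \label{secglobal}
The global solutions in~\cite[Section~4.3]{DF} and~\cite[Section~3]{DFO} are constructed under shielding conditions, which are avoided in~\cite{FK} by an inductive gluing procedure. If a global foliation is available, our weight yields a retarded solution in one step. We consider a smooth function~$\eta : \R \times M \rightarrow [0,1]$ with~$\theta_t = \partial_t \eta_t \geq 0$ and assume:
\begin{itemize}
\item[(a)] The inequality~\eqref{H1} holds with~$U=M$ for all~$t \in \R$, with a locally bounded constant~$C=C(t)$ (as in~\cite[Section~4.6]{DF}).
\item[(b)] On every compact set, $\eta_t \equiv 1$ for large~$t$.
\item[(c)] For every compact~$K \subset M$ there is a compact~$K' \subset M$ such that~$\L$ and its jet derivatives up to order two vanish on~$K \times (M \setminus K')$.
\end{itemize}

\begin{Thm} \label{thmglobal}
Let~$t_0 \in \R$ and~$\w \in L^2(M,d\rho)$ with~$\eta_{t_0} \w=0$. Then there is a jet~$\v \in L^2_{\mathrm{loc}}(M,d\rho)$ which vanishes on the set~$\{\eta_{t_0}=1\}$ and satisfies
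\[ \la \Delta \u, \v \ra_{L^2(M,d\rho)} = \la \u, \w \ra_{L^2(M,d\rho)} \qquad \text{for all~$\u \in \Jvary_0$}\:. \]
\end{Thm}
\begin{proof}
Enlarging~$C(t)$, we may take it to be continuous. Let~$f$ be the solution of the linear equation~$f' = C^2 (1+\kappa f)$ with~$f(t_0)=0$, and put
\[ \varphi := \int_{t_0}^\infty f'(t)\, (1-\eta_t)\: dt = \int_{t_0}^\infty f(t)\, \theta_t\: dt \:. \]
By~(b), $\varphi = (1-\eta_{t_0})\, \psi$ with a locally bounded function~$\psi \geq 0$.

Let~$\u \in \Jvary_0$. For~$U=M$, the proof of Lemma~\ref{lemmalin} gives the inequality for~$q$ almost everywhere on~$M$, together with~$(\u,\u)^t = -\int_M (1-\eta_t)\, q\, d\rho$. By~(c), $q$, $h_\u$ and~$\Delta \u$ have compact support. Integrating~\eqref{H1} over~$[t_0,\infty)$ against~$f'(t)\, dt$, we obtain
\[ \int_M (1-\eta_{t_0} + \kappa \varphi)\, h_\u\: d\rho \leq -\int_M \varphi\, q\: d\rho \leq -2 \int_M \varphi\, \la \u, \Delta \u \ra\: d\rho + \kappa \int_M \varphi\, h_\u\: d\rho \:. \]
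Hence~$\|\u\|_H \leq 2\, \|\psi \Delta \u\|_H$ in the Hilbert space~$H := L^2(M, (1-\eta_{t_0})\, d\rho)$. As in the proof of Theorem~\ref{thmmain}, there is~$V \in H$ with~$\la \psi \Delta \u, V \ra_H = \la \u, \w \ra_H$ for all~$\u \in \Jvary_0$. The jet~$\v := \varphi V$ has the required properties.
\end{proof}

\section{Discussion and Outlook} \label{secdiscuss}
We return to the two points on the formulation of~\cite[Theorem~3.15]{DF} which were raised in the introduction.

\begin{Remark} {\bf (the constants)}
Under~(H1), the constant printed in~\cite[Proposition~3.5]{DF} is~$2C\tau\, e^{(2+\s) C^2 \tau}$. The last step of the proof given there contributes one more factor~$C$, so that the constant established is~$2C^2 \tau\, e^{(2+\s) C^2 \tau}$. Our constant~\eqref{Gamma} is smaller, because~$e^z-1 \leq z e^z$ and~$\kappa < 2+\s$.

The extra factor cannot be omitted. Replacing~$\eta_t$ by~$\eta_{t/\varepsilon}$ changes neither~$L^2(L)$ nor~$\Jup$, while~$\tau$ becomes~$\varepsilon \tau$ and~$C^2$ becomes~$C^2/\varepsilon$. The printed constant is thereby multiplied by~$\sqrt{\varepsilon}$. If it were valid for every~$\varepsilon$, all test jets would vanish on~$L$.

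Under the alternative condition, the proof of~\cite[Proposition~3.9]{DF} bounds the energy norm. Passing to the $L^2$-norm again costs a factor~$C$ and results in~$\Gamma = \frac{1}{2} C^2 (e^{2C\tau}-1)$. This is better than~\eqref{Gamma}, and it also follows from~\eqref{Nineq} if one takes a square root as in~\cite{DF}. Namely, by the Schwarz inequality and~\eqref{H2a}, the right side of~\eqref{Nineq} is at most~$2C^2 \sqrt{N}\, \|\Delta \u\|_{L^2(L)}$. Thus~$R := \sqrt{N+\varepsilon}$ satisfies~$-R'-2CR \leq C^2\, \|\Delta \u\|_{L^2(L)}$. Integrating over~$[t_0,\tup]$ against~$e^{2C(t-t_0)}\, dt$ and letting~$\varepsilon \searrow 0$, we get
\[ \|\u\|_{L^2(L)} \leq C \sqrt{N(t_0)} \leq \frac{C^2}{2} \big( e^{2C\tau}-1 \big)\, \|\Delta \u\|_{L^2(L)} \:. \]
Hence Theorem~\ref{thmmain} holds with this constant as well.
\end{Remark}

\begin{Example} {\bf (the time direction in the alternative condition)} \label{exdirection}
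Condition~(H2$'$) alone does not imply that~\eqref{weak} is solvable. Let~$\F$ consist of two copies of~$\R$. Let~$\L(x,y)$ equal~$2$ if~$x$ and~$y$ lie in the same copy, and~$1$ otherwise. Choosing one point in each copy, we obtain a minimizer~$\rho = \delta_{x_0}+\delta_{x_1}$ with~$\s=3$. We work with the scalar jets and denote them by their values~$(a_0,a_1)$. Then~$\Delta (a_0,a_1) = (2a_0+a_1,\, a_0+2a_1)$.

Take~$U=M$, $I=[0,1]$, $\tdown=\tup=1/2$ and~$\eta_t(x_0)=1$. Let~$\eta_t(x_1)$ increase smoothly from~$0$ at~$t=0$ to~$1$ at~$t=1/2$ and stay constant afterward. Then~$L=\{x_1\}$. For~$t \geq 1/2$ we have~$\theta_t=0$ and~$B_\u(\eta_{[0,t]},\eta_{[0,t]}) = 2a_1^2$, so that~(H2$'$) holds with~$C=1$. On the other hand, the jet~$\u=(-2,1)$ lies in~$\Jup$ and satisfies~$\Delta \u=0$ on~$L$. Therefore~\eqref{weak} has no solution for~$\w=\u$.
\end{Example}

We have not revisited the constructions in~\cite[Sections~4 and~5]{DF}, which combine the local theorem with further hypotheses. Their input is unchanged, since Theorem~\ref{thmmain} produces the same distinguished solution. Theorem~\ref{thmglobal} complements these constructions but does not contain them. It needs a global foliation, whose existence is posed as an open problem in~\cite[Section~4.6]{DF}, and its solution may depend on~$t_0$. The foliation enters the proof only through the functions~$\eta_{t_0}$ and~$\varphi$. It would be interesting to know whether such a weight can be assembled directly from a covering by lens-shaped regions.

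\end{document}
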